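# A forest-counting proof of the scaling limit of connected multigraphs with prescribed degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc-Renaudie proved that uniform connected multigraphs with prescribed degrees and fixed surplus converge to $(\mathcal P,k)$-graphs or to inhomogeneous continuum random graphs. The main difficulty is to show that a singular weight on random trees is uniformly integrable over all degree sequences. We replace that analysis by one union bound over forests, which also gives all moments of the weight of order less than 2. We then give a complete proof of the limit theorem, in all its regimes and in both the Gromov–Prokhorov and Gromov–Hausdorff topologies.

## 1. Introduction

**Previous work.** Scaling limits of random connected graphs with few cycles were first obtained for critical Erdős–Rényi graphs by Addario-Berry, Broutin and Goldschmidt [2]. Later work treated prescribed degrees under moment conditions [6], i.i.d. power-law degrees [12] and multiplicative graphs [5, 10]. Blanc-Renaudie [7, Theorems 5.2 and 5.3] proved the result for general degree sequences and fixed surplus. This is Theorem 1 below. I know of no other proof in this generality.

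The proof in [7] starts from the limit theorems for trees of [8]. Using the cycle-breaking algorithm of [3], it represents the graph as a weighted random tree in which $k$ pairs of leaves are glued. The weight blows up when paired leaves are close, and the core of [7] is its uniform integrability. This takes thirteen lemmas and propositions [7, §§6.1–6.2], which involve:

- a Hölder decoupling and dyadic moment estimates for the number of leaves in a ball;
- a coupling with a Poisson process, and concentration inequalities;
- a separate comparison argument for sequences with many vertices of degree two.

**What is new.** Section 3 replaces all of this by one count. The union of the $k$ paths between paired leaves is a forest. A given forest shape with $b$ unbranched segments has probability at most $(6\lambda)^b$, where $\lambda$ is the scaling factor, *whatever the lengths of the segments*. Summing over the lengths gives the estimate, with no case distinction on the degrees.

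The result (Theorem 2 and Corollary 3) is stronger than the uniform integrability in [7, Proposition 5.1], and its exponent is optimal for $k=1$. We also obtain Gromov–Hausdorff convergence directly from finite nets, so the reconstruction of $\mathbb R$-trees in [7, Appendix A.1] is not needed.

**What is not new.** Theorem 1, the limit objects and the scheme of weighting and gluing are due to [7]. We use no result of [7] without proving it. Like [7], we start from the known limits of trees (Proposition 4). The appendix gives a short proof of these too.

Besides textbook weak convergence, we quote three results, each stated where it is used: the existence of the mass measure on the limit tree, the sampling criterion for Gromov–Prokhorov convergence, and the Foata–Fuchs bijection.

## 2. Models and statements

Fix $k\ge1$, and write $(m)_b=m(m-1)\cdots(m-b+1)$.

### Trees

Each of the following random trees $T$ has marked points $\xi_0,\xi_1,\dots$ and a metric $\rho$. In the two discrete models, $\rho$ gives every edge the length $\lambda$.

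**$\mathcal D$-trees.** Let $\mathcal D=(d_1\ge\dots\ge d_s)$ be nonnegative integers with sum $m=s-2$. Let $T$ be uniform among the trees on $V_1,\dots,V_s$ in which $V_i$ has degree $d_i+1$. Name the leaves $\xi_0,\xi_1,\dots$ in a fixed order, and assume that there are more than $2k$ of them. Put
$$\sigma^2=\sum_i d_i(d_i-1),\qquad \lambda=\sigma/s .$$

**$\mathcal P$-trees.** Let $\mathcal P=(p_1\ge p_2\ge\dots\ge0)$, with $p_1>0$ and $p_\infty:=1-\sum_i p_i\ge0$. Draw independent letters $A_1,A_2,\dots$, each equal to $V_i$ with probability $p_i$ and to a fresh vertex with probability $p_\infty$. Start from $A_0=\xi_0$. At step $t$, join $A_{t-1}$ to $A_t$ if $A_t$ has not appeared before. Otherwise, join $A_{t-1}$ to the next unused leaf $\xi_j$. Put $\lambda^2=\sum_{i\ge1}p_i^2$.

**Inhomogeneous continuum random trees (ICRT)** [4, 11]. Let $\Theta=(\theta_i)_{i\ge0}$ be nonnegative, with $\theta_1\ge\theta_2\ge\cdots$ and $\sum_{i\ge0}\theta_i^2=1$. Take independent Poisson processes $\Pi_i$ of rate $\theta_i$ on $\mathbb R_+$, for $i\ge1$. Let $\Xi$ consist of:

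- the pairs $(y,\min\Pi_i)$, where $y$ is a point of $\Pi_i$ other than the first;
- the points of an independent Poisson process of intensity $\theta_0^2$ on $\{(y,z):0\le z\le y\}$.

List $\Xi$ as $(Y_j,Z_j)$ with $Y_1<Y_2<\cdots$. Start from $[0,Y_1]$, attach each segment $(Y_j,Y_{j+1}]$ by its left end at $Z_j$, and take the completion. Put $\xi_0=0$, $\xi_j=Y_j$ and $\lambda=0$. If
$$\theta_0>0\quad\text{or}\quad\sum_i\theta_i=\infty,\tag{M}$$
then $a^{-1}\sum_{j=1}^a\delta_{\xi_j}$ almost surely converges weakly, as $a\to\infty$, to a probability measure on $T$, the *mass measure* [9, Proposition 3.2].

In all models, $T(a)$ denotes the subtree spanned by $\xi_0,\dots,\xi_a$, and $M(x_1,\dots,x_r)$ denotes the matrix $(\rho(x_i,x_j))_{i,j}$.

### Graphs

For $j\le k$, let $\gamma_j$ be the path from $\xi_{2j-1}$ to $\xi_{2j}$. Let $L_j$ be its $\rho$-length, and let $\ell_j$ be the $\rho$-length of $\gamma_1\cup\dots\cup\gamma_j$.

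For a discrete tree, form the multigraph $\Gamma(T)$ as follows. For each $j\le k$, delete $\xi_{2j-1}$ and $\xi_{2j}$, and join their neighbours by a new edge of length $\lambda$. Let
$$\alpha=2^{\#\text{loops}}\prod_{\{u,v\}}\operatorname{mult}(u,v)!\,,$$
where $\operatorname{mult}$ is the edge multiplicity in $\Gamma(T)$ and $u=v$ is allowed. For an ICRT, let $\Gamma(T)$ be the metric quotient that identifies $\xi_{2j-1}$ with $\xi_{2j}$ for each $j\le k$, and put $\alpha=1$.

In all models, define the weight $W$ and the weighted law $\mathbb Q$ by
$$W=\frac{\alpha}{\prod_{j=1}^k(\ell_j-j\lambda)},\qquad d\mathbb Q=\frac{W}{\mathbb EW}\,d\mathbb P .$$
Here $\ell_j-j\lambda$ is the total length lying on cycles once the first $j$ pairs are glued. So $W$ is the weight of [7], up to a deterministic factor. It is positive, and Corollary 3 shows that $\mathbb EW<\infty$.

The three random graphs are:

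- the **$(\mathcal D,k)$-graph**, a uniform connected multigraph on the vertices other than $\xi_1,\dots,\xi_{2k}$, with $\deg V_i=d_i+1$ (it has surplus $k$);
- the **$(\mathcal P,k)$-graph**, which is $\Gamma(T)$ under $\mathbb Q$, with the remaining leaves $\xi_i$ deleted;
- the **$(\Theta,k)$-ICRG**, which is $\Gamma(T)$ under $\mathbb Q$. Under (M), it carries the image of the mass measure.

Edges of the discrete graphs have length $\lambda$.

### The limit theorem

We consider parameters depending on $n$, an index that we often omit, in four regimes. Limits involving $i$ hold for every $i\ge1$.

- **(a)** $\mathcal D_n\to\mathcal P$: $s\to\infty$ and $d_i/s\to p_i$.
- **(b)** $\mathcal D_n\to\Theta$: $d_1/s\to0$ and $d_i/\sigma\to\theta_i$.
- **(c)** $\mathcal P_n\to\Theta$: $p_1\to0$ and $p_i/\lambda_n\to\theta_i$.
- **(d)** $\Theta_n\to\Theta$: $\theta_i^n\to\theta_i$.

Write $T_n,G_n$ for the tree and graph with the $n$th parameter, and $T,G$ for those with the limit parameter. Call probability measures $\nu_n,\nu$ *admissible* in the following cases.

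- In (a), $\nu_n$ is a deterministic measure on the vertices of $G_n$, $\nu$ is one on $\{V_i:p_i>0\}$, and $\nu_n(V_i)\to\nu(V_i)$ whenever $p_i>0$.
- In (b) and (c), $\nu_n$ is a deterministic measure on the vertices of $G_n$ (in (c), on $\{V_i:p_i>0\}$) whose largest atom tends to $0$. The parameter $\Theta$ satisfies (M), and $\nu$ is the mass measure.
- In (d), all parameters satisfy (M), and $\nu_n,\nu$ are the mass measures.

**Theorem 1** (Blanc-Renaudie [7]).

1. *In regimes (a)–(d), for admissible measures, $(G_n,\nu_n)\to(G,\nu)$ in law for the Gromov–Prokhorov topology.*
2. *In regimes (b)–(d), suppose that for every $\varepsilon>0$,*
$$\lim_{a\to\infty}\limsup_{n\to\infty}\mathbb P\big(d_H(T_n(a),T_n)>\varepsilon\big)=0,\tag{H}$$
*where $d_H$ is the Hausdorff distance for $\rho$. Then $G_n\to G$ in law for the Gromov–Hausdorff topology.*

In (a) we have $\lambda_n\to\lambda>0$, so one may equally use unscaled distances, as [7] does. In (c) and (d), $G_n$ need not be compact. Part 2 then means that $G_n$ is at Gromov–Hausdorff distance $o(1)$, in probability, from compact spaces that converge in law to $G$.

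### The new estimate

**Theorem 2.** *There is a constant $C_k$ such that, for every $\mathcal D$-tree and all $x_1,\dots,x_k>0$,*
$$\mathbb P(L_1\le x_1,\dots,L_k\le x_k)\le C_k\prod_{j=1}^k\min(1,x_j)^2 .$$

**Corollary 3.** *For $0<\beta<2$ there is a constant $C_{k,\beta}$ such that $\mathbb EW^\beta\le C_{k,\beta}$ for every $\mathcal D$, $\mathcal P$ and $\Theta$.*

### The known input on trees

**Proposition 4** (see [8, 11]; proved in the appendix). *In all four regimes, $\lambda_n\to\lambda$, and the following hold for every $r$.*

1. *$M_n(\xi_0,\dots,\xi_r)$ is defined for large $n$ and converges in law to $M(\xi_0,\dots,\xi_r)$.*
2. *Suppose that the measures are admissible. Given the tree, let $u_1,\dots,u_r$ be independent samples from its measure. Then $M_n(\xi_1,\dots,\xi_{2k},u_1,\dots,u_r)$ converges in law to $M(\xi_1,\dots,\xi_{2k},u_1,\dots,u_r)$.*

## 3. Proof of Theorem 2

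We may assume that every $x_j\le1$. Indeed, we can drop the other constraints, relabel the leaves, and take $C_k\ge1$ nondecreasing in $k$.

**Step 1: the probability of containing a forest.** Delete $\xi_0$ and root the tree at its neighbour. There are now $m+1$ vertices, and vertex $v$ has $d_v$ children. Give $v$ a row of $d_v$ numbered *slots*, so that there are $m$ slots in all.

A *filling* puts distinct vertices into some of the slots, as children of the owners of those slots, without creating a cycle. Each tree corresponds to $\prod_v d_v!$ complete fillings. We may therefore generate $T$ from a uniform complete filling.

We count completions edge by edge, as in Pitman's proof of Cayley's formula [17]. A filling with $i$ empty slots is a rooted forest with $i+1$ components. Its first empty slot can receive the root of any of the $i$ components other than its own. So it has $i!$ completions. Hence, for a given filling with $q$ edges,
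$$\mathbb P(\text{the uniform complete filling extends it})=\frac{(m-q)!}{m!}=\frac1{(m)_q}.\tag{1}$$

**Step 2: the probability of a shape.** Let $F=\gamma_1\cup\dots\cup\gamma_k$. This is a rooted forest with leaves $\xi_1,\dots,\xi_{2k}$. Its *shape* is obtained by forgetting the names of its other vertices.

Call a vertex a *fork* if it has at least two children in $F$. The vertex of $\gamma_j$ nearest the root of the tree is a fork, so every root of $F$ is a fork. Cutting at the forks splits $F$ into $b$ paths, which we call *segments*. If the forks have $c_1,c_2,\dots$ children, then $b=\sum c_i$. Since $\sum(c_i-1)<2k$, we have $b<4k$.

Fix a possible shape $\phi$, with $q\le m$ edges and $b$ segments. A filling that realises $\phi$ is determined by the slots used by its edges, because the slots identify all the non-leaf vertices.

For a fork with $c$ children, we must choose a vertex and an ordered list of $c$ of its slots. As $c\ge2$, the number of choices is at most
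$$\sum_v(d_v)_c\le\sum_v\big(d_v(d_v-1)\big)^{c/2}\le\sigma^c .$$
The forks use $b$ slots in total. Each of the other $q-b$ edges takes a slot that is not yet used, which gives at most $(m-b)_{q-b}$ choices. By (1) and a union bound,
$$\mathbb P(F\text{ has shape }\phi)\le\frac{\sigma^b\,(m-b)_{q-b}}{(m)_q}=\frac{\sigma^b}{(m)_b}\le(6\lambda)^b.\tag{2}$$
The last inequality uses $(m)_b=b!\binom mb\ge(b/e)^b(m/b)^b$ and $m\ge s/2$.

**Step 3: summing over shapes.** A shape is determined by the numbers of edges in its segments and by its *reduced shape*, in which each segment is replaced by one edge. Since $b<4k$, the number of reduced shapes is bounded in terms of $k$.

A path $\gamma_j$ that uses one edge of a segment contains the whole segment. Suppose that $L_j\le x_j\le1$ for all $j$. Then the two segments ending at $\xi_{2j-1}$ and $\xi_{2j}$ each have at most $x_j/\lambda$ edges. These $2k$ segments are distinct, and each of the other $b-2k$ segments has at most $1/\lambda$ edges.

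The edge counts are positive integers, so each reduced shape allows at most $\lambda^{-b}\prod_jx_j^2$ shapes. By (2), their total probability is at most $6^{4k}\prod_jx_j^2$. Summing over the reduced shapes proves the theorem. ∎

## 4. Proof of Corollary 3 and Theorem 1

### 4.1 Cycle breaking

We first recall the argument of [7] that puts the uniform multigraph in the same form as the other two models.

**Lemma 5.** *For a $\mathcal D$-tree $T$, the multigraph $\Gamma(T)$ under $\mathbb Q$ is a $(\mathcal D,k)$-graph.*

*Proof.* Fix a connected multigraph $H$ with the required degrees, and distinguish its half-edges. For $j=k,\dots,1$, choose uniformly an oriented edge that lies on a cycle. Cut it into two pendant edges, ending in $\xi_{2j-1}$ and $\xi_{2j}$. The result is a tree $T$ with $\Gamma(T)=H$.

Each such tree arises from exactly $\alpha$ sequences of choices, which differ by permuting parallel edges and reversing loops. Just before step $j$, the current graph is $T$ with its first $j$ pairs glued, and it has $\ell_j/\lambda-j$ edges on cycles. So $T$ is produced with probability $(\lambda/2)^kW(T)$. Therefore
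$$\sum_{T:\,\Gamma(T)=H}W(T)=(2/\lambda)^k,$$
which does not depend on $H$. ∎

### 4.2 The weight converges

**Lemma 6.** *In all four regimes, $W_n\to W$ in law, jointly with each convergence in Proposition 4.*

*Proof.* Write $M=M(\xi_1,\dots,\xi_{2k})$. We first check, as in [7, Appendix A.2], that each $\ell_j$ is a continuous function of $M$. Identify $\gamma_j$ with $[0,L_j]$. The projection of a point $x$ onto $\gamma_j$ is at
$$\pi(x)=\tfrac12\big(L_j+\rho(x,\xi_{2j-1})-\rho(x,\xi_{2j})\big).$$
Up to a single point, $\gamma_i\cap\gamma_j$ is the interval between $\pi(\xi_{2i-1})$ and $\pi(\xi_{2i})$. So $\ell_j-\ell_{j-1}$ is the length that remains of $[0,L_j]$ after removing $j-1$ intervals whose endpoints are linear in $M$. This is continuous in $M$.

In a discrete tree, the neighbours of two distinct leaves coincide exactly when the leaves are at distance $2\lambda$. They are adjacent exactly when the leaves are at distance $3\lambda$. So $\alpha$ is a function of $M/\lambda$, and it equals $1$ when all off-diagonal entries of $M/\lambda$ exceed $3$.

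By Skorokhod representation, we may assume that the matrices converge almost surely. In (a), the integer matrices $M_n/\lambda_n$ are then eventually equal to $M/\lambda$. In (b) and (c), $\lambda_n\to0$ and the off-diagonal entries of $M$ are positive, so $\alpha_n=1$ eventually. In (d), $\alpha_n=1$ always. In each case $W_n\to W$. ∎

### 4.3 Proof of Corollary 3

Consider first a $\mathcal D$-tree. Since $\Gamma(T)$ is a tree with $k$ added edges, $\alpha\le2^k(k+1)!$. The $j$th gluing creates a cycle of length $L_j-\lambda\ge L_j/2$, so $\ell_j-j\lambda\ge L_j/2$. Thus
$$W\le4^k(k+1)!\prod_jL_j^{-1}.$$
Write $L^{-\beta}=\int_0^\infty\beta x^{-\beta-1}\mathbf 1_{L\le x}\,dx$. By Fubini's theorem and Theorem 2,
$$\mathbb E\prod_jL_j^{-\beta}\le C_k\Big(\int_0^\infty\beta x^{-\beta-1}\min(1,x)^2\,dx\Big)^k=C_k\Big(\frac2{2-\beta}\Big)^k .$$

The bound on $\mathbb EW^\beta$ passes to the other models by Lemma 6 and Fatou's lemma, because **every $\mathcal P$ and every $\Theta$ is a limit of degree sequences**:

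- For $\mathcal P$, take the positive numbers among the $\lfloor np_i\rfloor$, together with $\lfloor np_\infty\rfloor$ ones. Then $m\sim n$.
- For $\Theta$, take the positive numbers among the $\lfloor n\theta_i\rfloor$, $i\ge1$, together with $\lfloor n^2\theta_0^2/2\rfloor$ twos and $n^2$ ones. Then $\sigma\sim n$ and $m\ge n^2$.

In both cases, sort the list and append zeros until its length is $m+2$. ∎

*Remark.* Take $k=1$ and $\theta_0=1$. The symmetry between the leaves of a $\mathcal D$-tree passes to the limit, so $1/W=L_1$ has the law of $Y_1$. Since $\mathbb P(Y_1>x)=e^{-x^2/2}$, we get $\mathbb EW^2=\infty$. So for $k=1$ the exponent $2$ is optimal in both Theorem 2 and Corollary 3.

### 4.4 Weighting and gluing

By Corollary 3 with $\beta=3/2$, the weights $W_n$ are uniformly integrable. Let $M_n$ be either matrix in Proposition 4, and let $f$ be bounded and continuous. Lemma 6 gives
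$$\mathbb E[f(M_n)W_n]\to\mathbb E[f(M)W],\qquad \mathbb EW_n\to\mathbb EW>0 .$$
Hölder's inequality then gives $\mathbb Q_n(B)\le C\,\mathbb P(B)^{1/3}$ for every event $B$, with $C$ independent of $n$. Hence **Proposition 4 holds under the weighted laws, and so does (H) when it is assumed.** From now on we work under these laws, and we use Lemma 5 to realise the $(\mathcal D,k)$-graph.

Let $\rho^*$ be the metric of $\Gamma(T)$. The distance $\rho^*(x,y)$ is the least cost of a route from $x$ to $y$ that moves in $T$ and jumps across each pair $\{\xi_{2j-1},\xi_{2j}\}$ at most once. A move costs its $\rho$-length. A jump costs $-\lambda$, because in a discrete tree two pendant edges are replaced by one edge. There are finitely many sequences of jumps, so
$$\rho^*\le\rho,\quad\text{and $\rho^*(x,y)$ is a continuous function of $\lambda$ and }M(\xi_1,\dots,\xi_{2k},x,y).\tag{3}$$
This function is the same in all three models.

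### 4.5 Proof of Theorem 1, part 1

Random metric measure spaces converge in law to a given random metric measure space, for the Gromov–Prokhorov topology, if and only if for every $r$ the distance matrix of $r$ independent samples converges in law to that of the limit ([14] and [16, §2]).

By Proposition 4(2) under the weighted laws and by (3), the matrices $(\rho_n^*(u_i,u_j))_{i,j\le r}$ converge in law to $(\rho^*(u_i,u_j))_{i,j\le r}$. ∎

### 4.6 Proof of Theorem 1, part 2

Put $h_i=\rho(\xi_0,\xi_i)$ and $h_{ij}=\frac12(h_i+h_j-\rho(\xi_i,\xi_j))$. For $a'\ge a$,
$$d_H(T(a),T(a'))=\max_{j\le a'}\min_{i\le a}\,(h_j-h_{ij}).$$
So Proposition 4(1) and the portmanteau theorem give
$$\mathbb Q\big(d_H(T(a),T(a'))>\varepsilon\big)\le\liminf_n\mathbb Q_n\big(d_H(T_n(a),T_n)>\varepsilon\big).$$
The union of the $T(a')$ is dense in $T$. Letting $a'\to\infty$ and using (H), we find that $d_H(T(a),T)\to0$ in probability. By monotonicity this also holds almost surely. In particular, $T$ and $G$ are compact.

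Fix integers $a\ge2k$ and $g\ge1$. For $1\le i\le a$ and $t=0,\dots,g$, take the point at height $th_i/g$ on the path from $\xi_0$ to $\xi_i$. In a discrete tree, move it to the nearest interior vertex of that path, which is at distance at most $\lambda$. Call this finite family $S$ in $T$, and $S_n$ in $T_n$.

Points at heights $y$ and $z$ on the paths to $\xi_i$ and $\xi_j$ are at distance $y+z-2\min(y,z,h_{ij})$. Since $\lambda_n\to0$, Proposition 4(1) and (3) show that the $\rho_n^*$-distance matrix of $S_n$ converges in law to the $\rho^*$-distance matrix of $S$. Hence $(S_n,\rho_n^*)\to(S,\rho^*)$ in law for the Gromov–Hausdorff topology.

Since $\rho^*\le\rho$, every point of $G_n$ lies within
$$d_H(T_n(a),T_n)+\frac1g\max_{i\le a}h_i+\lambda_n$$
of $S_n$. The same bound holds for $G$ and $S$. Both errors tend to $0$ in probability if we let $n\to\infty$, then $g\to\infty$, then $a\to\infty$. This proves part 2. ∎

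## Appendix. Proof of the tree limits (Proposition 4)

This material is known, and [7] takes it from [8]. We follow the continuous-time embedding of [11, 8].

**Preliminaries.** In (a), $\sum_{i>K}d_i^2/s^2\le1/K$ for every $K$, so $\lambda_n\to\lambda$. In (b) we have $\lambda_n^2\le d_1/s\to0$, and in (c) we have $\lambda_n^2\le p_1\to0$.

In (a), clearly $\sigma\to\infty$. The same holds in (b). Indeed, $d_1/s\to0$ forces each fixed $d_i$ to be eventually positive. If $\sigma$ were bounded along a subsequence, we would get $\inf_{i\ge1}\theta_i>0$, which is impossible. A $\mathcal D$-tree has $N+2$ leaves, where $N=\sum_i(d_i-1)_+$, and $\sigma^2\le N(N+1)$. So the number of leaves tends to infinity.

The Foata–Fuchs bijection ([13]; see [1, §3.2]) gives the following construction. Shuffle uniformly a word with $d_i$ copies of each $V_i$. Apply the rule that defines $\mathcal P$-trees, and join the last letter to the last leaf. The result is a $\mathcal D$-tree.

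In either discrete model, let $Y_j$ be the position of the $j$th repeated letter, and let $Z_j$ be the position of the first occurrence of that letter. Then $M(\xi_0,\dots,\xi_r)$ is obtained from $(\lambda Y_j,\lambda Z_j)_{j\le r}$ by the same attachment of segments as in the ICRT. This map is linear once we know which segment contains each attachment point. It is therefore continuous wherever no $Z_j$ equals a $Y_i$, which is almost surely the case in the ICRT.

**Regime (a).** Fix $t$ and $K$. The positions of $V_1,\dots,V_K$ among the first $t$ letters converge in total variation. In both models, the probability that some other letter occurs twice among the first $t$ is at most $t^2/K$.

In the limit word, the $r$th repeat and each $V_i$ with $p_i>0$ occur at finite times. Let $n$, then $K$, then $t$ tend to infinity. We find that $Y_r$ and the graph distances between $\xi_0,\dots,\xi_r$ and any finitely many such $V_i$ converge in total variation. Also $\nu_n\to\nu$ in total variation, by Scheffé's lemma. Both assertions follow.

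**Assertion 1 in regimes (b)–(d).** Attach independent point processes $\Pi_i$ to the indices $i\ge1$ as follows.

| Regime | $\Pi_i$ | Intensity $w_i$ | Intensity $\kappa_i$ of pairs |
|---|---|---|---|
| (b) | $d_i$ independent uniform points in $[0,\sigma]$ | $d_i/\sigma$ | $d_i(d_i-1)/\sigma^2$ |
| (c) | Poisson | $p_i/\lambda_n$ | $w_i^2$ |
| (d) | Poisson | $\theta_i^n$ | $w_i^2$ |

In (c), also add fresh letters at rate $p_\infty/\lambda_n$. In (b) and (c), reading all the points from left to right produces the random word. Let $\Xi_n$ consist of the pairs $(y,\min\Pi_i)$ with $y\in\Pi_i$ not the first point. In (d), include also the Poisson process of intensity $(\theta_0^n)^2$.

Each $\Pi_i$ converges to a Poisson process of rate $\theta_i$. So we can choose $K=K_n\to\infty$ slowly enough that:

- the pairs coming from $i\le K$ converge in law to the part of $\Xi$ coming from all $i\ge1$;
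- $\sum_{i\le K}\kappa_i\to1-\theta_0^2$.

Then $\sum_{i>K}\kappa_i$, plus $(\theta_0^n)^2$ in (d), tends to $\theta_0^2$. By monotonicity, $\max_{i>K}w_i\to0$.

Fix $t$ and a Borel set $B\subset\{0\le z\le y\le t\}$, of area $|B|$. The expected number of ordered triples of distinct points of $\Pi_i\cap[0,t]$ is at most $t^3\kappa_iw_i$. So index $i$ contributes two or more pairs with $y\le t$ with probability $O(\kappa_iw_i)$. It contributes exactly one such pair, lying in $B$, with probability $\kappa_i|B|+O(\kappa_iw_i)$.

These errors sum to $o(1)$ over $i>K$. By the Poisson limit theorem for independent rare points [15, Chapter 4], the remaining part of $\Xi_n$ converges to a Poisson process of intensity $\theta_0^2$. It is independent of the first part, so $\Xi_n\to\Xi$ in law.

In (b) and (c), the number of letters read by time $t$ is binomial or Poisson, with mean $(1+o(1))t/\lambda_n$. After multiplication by $\lambda_n$, it converges to $t$ in probability, and locally uniformly by monotonicity. So $(\lambda_nY_j,\lambda_nZ_j)_{j\le r}$ converges in law to the first $r$ points of $\Xi$. Assertion 1 follows from the continuity noted above.

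**Assertion 2 in regimes (b)–(d).** Put $R=2k+r$. In an ICRT, the array $(\rho(\xi_i,\xi_j))$ is exchangeable, by assertion 1 applied to the explicit degree sequences in §4.3. So, for bounded continuous $f$, the quantity
$$\mathbb Ef\big(M(\xi_1,\dots,\xi_{2k},\xi_{i_1},\dots,\xi_{i_r})\big)$$
is the same for all distinct $i_1,\dots,i_r\in(2k,a]$. Average over these indices and let $a\to\infty$. By the definition of the mass measure, $M(\xi_1,\dots,\xi_{2k},u_1,\dots,u_r)$ has the law of $M(\xi_1,\dots,\xi_R)$.

This settles (d). For (b) and (c), it remains to show that these two matrices are close in total variation in the discrete trees (compare [8, §3.1]).

In a $\mathcal D$-tree rooted at $\xi_0$, fix distinct vertices $v_1,\dots,v_r$ outside $\{\xi_0,\dots,\xi_R\}$. If no $v_i$ lies in $T(R)$, exchange the parents of $v_i$ and $\xi_{2k+i}$ for every $i$. The new parent of $v_i$ lies in $T(R)$ and keeps its path to the root. So the result is a tree with the same degrees.

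This operation is injective, and it puts $v_i$ in the position formerly held by $\xi_{2k+i}$. Since $T$ is uniform, the total variation distance between $M(\xi_1,\dots,\xi_R)$ and $M(\xi_1,\dots,\xi_{2k},v_1,\dots,v_r)$ is at most $\mathbb P(\text{some }v_i\in T(R))$. For any $x>0$, a union bound over the first $x/\lambda$ letters bounds this by
$$\mathbb P(\lambda Y_R>x)+\frac x\lambda\sum_{i=1}^r\frac{d_{v_i}}m .$$
By regime (a), the same bound holds in a $\mathcal P$-tree, for vertices with $p_{v_i}>0$ and with $p_{v_i}$ in place of $d_{v_i}/m$. In both models the second term is at most $2x\sum_iw_{v_i}$.

The samples $u_i$ are independent of the tree, and the largest atom of $\nu_n$ tends to $0$. So for any fixed $K$, with probability tending to $1$, they are distinct and avoid $\xi_0,\dots,\xi_R,V_1,\dots,V_K$. The upper limit of the total variation distance is therefore at most
$$\limsup_n\mathbb P(\lambda_nY_R>x)+2xr\theta_K .$$
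Let $K\to\infty$ and then $x\to\infty$. ∎
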